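# Logarithmic Bounds on the Ordering Temperature of Anisotropic Heisenberg Films

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

The spin-1/2 XXZ film with different surface and interior anisotropies is treated near the isotropic point, without approximation. Let $\varepsilon$ be the largest anisotropy of a bond. When the anisotropy summed across the film is of easy-axis sign and of order $\varepsilon$, the film is proved to be almost saturated at the temperature $(\ln 1/\varepsilon)^{-100}$, even if its interior is isotropic or easy-plane. The Curie temperature therefore vanishes at most logarithmically, a bound that appears to be new even for one layer. When the sum has the opposite sign, the magnetization never reaches $3/4$. It follows that thin films can saturate where thicker ones cannot for anisotropy ratios arbitrarily close to $q=1$, whereas effective field theory ends the advantage of thin films at $q=0.83$.

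## 2 Introduction

A magnetic film of finite thickness is a two-dimensional system, so with isotropic exchange it has no spontaneous magnetization [1]. Real films nevertheless order with very weak anisotropy, often supplied by the surfaces alone. The accepted explanation is that the Curie temperature falls only like $1/\ln(1/\varepsilon)$ as the anisotropy $\varepsilon$ vanishes.

Weakly anisotropic films have been studied by the renormalization group [2], the many-component classical limit [3], Green functions [4] and quantum Monte Carlo [5]. Akıncı [6] treated unequal surface and interior anisotropies by two-spin effective field theory (EFT). He found a special point beyond which thinner films order more easily than thicker ones, and reported that it disappears when the ratio $q$ of the anisotropies exceeds $0.83$. That approximation also orders the isotropic film, so it cannot describe weak anisotropy.

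Rigorous results are fewer. The Peierls argument of Fröhlich and Lieb [7] needs reflection positivity, which fails for the quantum ferromagnet [8]. Kennedy [9] proved order for any uniform easy-axis anisotropy at low enough temperature. I know of no earlier lower bound on the Curie temperature of the planar quantum model that is better than a power of $\varepsilon$. In dimension three and higher, isotropic ordering was recently proved by pinning exchange loops [10, 11], and the method has been carried over to the interchange process [12]. It rests on a negative correlation property that easy-axis anisotropy destroys.

The aim here is to prove a logarithmic lower bound for films, allowing anisotropies of both signs. The main new tool is an inequality that decouples an isotropic region from anisotropic surroundings. Sec. 3 gives the model and its loop formulation, Sec. 4 the results and proofs, and Sec. 5 the conclusions.

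## 3 Model and Formulation

The film is $(\mathbb Z/N\mathbb Z)^2\times\{1,\dots,L\}$. With Pauli operators $s_i$ and $k_B=J^z=1$,

$$\mathcal H=-\sum_{e=\langle ij\rangle}\left[r_e(s_i^xs_j^x+s_i^ys_j^y)+s_i^zs_j^z\right].$$

The $r_e$ are invariant under translations in the plane. In the film of [6], $r_e=r_1$ within the two surface layers, $r_e=r_2$ elsewhere, and $q=r_1/r_2$.

Let $E_z$ consist of the vertical bonds of column $z$ and its bonds to the columns $z+(1,0)$ and $z+(0,1)$. Define

$$\varepsilon=\max_e|1-r_e|,\qquad \alpha=\sum_{e\in E_z}(1-r_e).$$

Put $n_i=(1-s_i^z)/2$, $u_e=(1-s_i^zs_j^z)/2$ and $b_e=1-\pi_e$, where $\pi_e$ exchanges the two spins of $e$. Up to a constant,

$$\mathcal H=\sum_z(H_z+V_z),\qquad H_z=\sum_{e\in E_z}2r_eb_e,\qquad V_z=\sum_{e\in E_z}2(1-r_e)u_e .$$

The spontaneous magnetization $m(\beta)\in[0,1]$ is the right derivative of minus the infinite-volume free energy per site with respect to a longitudinal field at zero. Set

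$$T_c=\sup\{T:m>0\},\qquad T_*=\sup\{T:m\ge3/4\},\qquad \sup\emptyset=0 .$$

Write $Z(H)=\operatorname{Tr}e^{-\beta H}$. Constants $c,C>0$ depend only on $L$ and on the parameter $\theta$ of the theorem below, and $\varepsilon$ is small in terms of them.

**Scales.** The ordering proof takes place in the range

$$(\ln1/\varepsilon)^{100}\le\beta\le\varepsilon^{-1/5}.\tag{1}$$

It uses

$$k=\lceil\ln1/\varepsilon\rceil,\quad w=k^2\lceil\varepsilon^{-1/2}k^{-2}\rceil,\quad K=k^{11},\quad R=Kw,$$

$$\lambda=k^{-8},\quad p=\beta^{-3/4},\quad h_0=k^4\beta^{-1/4}R^{-2},\quad \Delta=\beta/M .$$

Here $M$ is the power of two for which $\varepsilon^3/2<\Delta\le\varepsilon^3$. Note that $\beta^{1/4}\ge k^{24}$.

Take $N$ to be a large multiple of $R$. Tile the film by $w\times w\times L$ *blocks*, grouped into $R\times R\times L$ *boxes*. For a set of boxes $\mathcal C$, let $|\mathcal C|$ be their number and $\mathcal C_j$ the set of boxes within $j$ steps of it, diagonal steps included. Distances are planar sup distances, and $*$-connected sets may use diagonal steps.

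Let $d(B,B')$ be the probability that independent uniform sites of $B$ and $B'$ carry different spins. Define the diagonal observable

$$\Phi(\mathcal C)=\sum_{B\subset\mathcal C}\ \sum_{B'\sim B}d(B,B'),$$

where $B'$ runs over the block $B$ and its four neighbors.

**Loops and pins.** Let $\Lambda$ be a union of boxes. Its *rim* is the set of its sites with a neighbor outside. Let $H_\Lambda=\sum_{e\subset\Lambda}c_eb_e$ with any $c_e\in[1,3]$, let $N_\Lambda$ be the sum of $n_i$ over the non-rim sites, and let $h\in[h_0,1]$. For a diagonal $W$ off the rim, and an operator $\Gamma$ acting on the rim and outside $\Lambda$, put

$$Z_\Gamma[W]=\operatorname{Tr}\left(\Gamma e^{-\Delta(hN_\Lambda+W)}e^{-\Delta H_\Lambda}\right)^M.\tag{2}$$

Write $Z_+[W]$ when $\Gamma$ projects the rim onto up spins and the trace is over $\Lambda$.

In Tóth's representation [13], lines run around a time circle of length $\beta$ and are exchanged at Poisson marks of rate $c_e$. Multiples of $\Delta$ are *grid times*. To produce $e^{-\Delta hn_i}$, just after each grid time exchange the line at $i$, with probability $1-e^{-\Delta h}$, with a separate ghost line that is forced up.

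The *pins* are one point on each ghost line, all grid points of the rim, and a further set $S$ of grid points. Give weight 2 to each loop that misses the pins. Call the resulting law $\nu_S$ and its normalization $Z_S$, so that $Z_\emptyset=Z_+[0]$. Points on loops that miss the pins are *obstacles*, and all other points are *holes*.

Let $\sigma$ send each pin to the next pin on its loop. Consider the spin histories in which the lines leaving pins are down exactly on $X$, and the lines arriving at pins are down exactly on $Y$. Their weight is

$$a_S(X,Y)=Z_S\,\nu_S(\sigma X=Y).\tag{3}$$

Three facts are taken from [10, Secs. 2–4] and [11, Sec. 2].

* **(F1)** For sets of pins with $X\cap X'=\emptyset$,
$$\nu_S(\sigma(X\cup X')\subset Y)\le\nu_S(\sigma X\subset Y)\,\nu_S(\sigma X'\subset Y).$$
* **(F2)** Given the obstacle loops, $\sigma(i)$ is distributed as the first pin reached by the *hole walk* from $i$. This Markov walk jumps to neighboring holes at rates $c_e$, trades places with any obstacle that jumps onto it, and enters ghost lines with the probabilities above. Its randomness is fresh in each period.
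* **(F3)** The $j$th factorial moment measure of the marks is at most $2^j$ times the Poisson one.

Their proofs do not depend on the graph, as I briefly recall. Cut the lines at the grid times, and let $\pi$ be the induced permutation of cut points.

For (F1), $\mathbb E\prod_i(x_i+y_{\pi(i)})$ is a stable polynomial, because random transpositions preserve stability [14]. Setting $x_i=y_i$ and taking the linear coefficient deletes a non-pin $i$, with a factor 2 if this closes a loop. Differentiating in $y_j$ for $j\notin Y$, and setting the other $y_j$ to zero, then gives the generating polynomial of $\sigma^{-1}(Y)$. It is stable, so this set is negatively associated [14].

For (F2), given the obstacles, the exchanges between holes are independent apart from the condition that every remaining loop meets a pin. Transpositions are rank-one perturbations of the identity, so averaging commutes with taking minors of $\pi$. The indicators of the condition, and of its intersection with $\sigma(i)=j$, are signed minors of $D-\pi$, where $D$ projects onto non-pins. The ratio of their means is an entry of the Schur complement of $\mathbb E\pi$, which is the hitting probability of the walk.

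Finally, (F3) holds because inserting a mark changes the weight by at most a factor 2.

## 4 Results and Discussion

**Theorem.** Fix $L\ge1$ and $\theta>0$. For all sufficiently small $\varepsilon>0$:

**(a)** If $\alpha\ge\theta\varepsilon$, then $m(\beta)\ge1-1/\ln(1/\varepsilon)$ throughout the range (1).

**(b)** For every $\beta$, $m(\beta)^2\le C\beta/\ln(1/\varepsilon)$.

**(c)** If $\alpha\le-\theta\varepsilon$, then $m(\beta)\le0.7$ for every $\beta$.

Thus $T_*=0$ in case (c), while in case (a)

$$T_c\ge T_*\ge(\ln1/\varepsilon)^{-100},\qquad T_*\le C(\ln1/\varepsilon)^{-1}.\tag{4}$$

Part (a) is the main result. Part (b) is the standard Mermin–Wagner estimate, included to show that the logarithmic scale is the right one. The proof of (a) begins with three lemmas about isotropic regions.

### 4.1 Isotropic Model

**Lemma 1.** For every $S$ and every set $Y$ of at most $k$ points at one grid time,

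$$\nu_S(\text{all points of }Y\text{ are obstacles})\le p^{|Y|}.\tag{5}$$

*Proof.* The proof adapts the downward induction of [10] to two dimensions. Steps 1 and 2 concern any $S$ for which (5) is already known.

*Step 1: dissipation.* Let $Y\subset S$ lie at one grid time, taken as 0. Given the obstacles, let $f_t(i)$ be the probability that the first pin reached from the hole $(i,t)$ is in $Y$. Let $g_i$ be the same probability for a walk leaving the pin $i$. By (F2), $\sum_ig_i=|Y|$. Let $\mathcal E_t(F)$ be the sum of $(F(i)-F(j))^2$ over bonds between holes at time $t$.

Between grid times $f$ solves the backward equation of the walk, and obstacle jumps only permute its values. Hence

$$\frac{d}{dt}\sum_i\chi(f_t(i))=\sum_{e=ij}c_e\,[\chi'(f_t(i))-\chi'(f_t(j))]\,[f_t(i)-f_t(j)].$$

At grid times, $f_{t-}\le e^{-\Delta h_0}f_{t+}$ off $Y$. On $Y$, $f_{0-}=1$ and $f_{0+}\ge g$. Integrate around the circle, first with $\chi'(s)=s\wedge a$ for $0<a\le1$, then with $\chi(s)=s$. This gives

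$$\int_0^\beta\mathcal E_t(f_t\wedge a)\,dt\le a\sum_{i\in Y}(1-g_i),\qquad h_0\int_0^\beta\|f_t\|_1\,dt\le2|Y|.\tag{6}$$

*Step 2: geometry.* Each step of the walk uses an actual or a fresh mark. By (F3), the expected number of time-ordered paths of $j$ such marks from a given site in one period is at most $(C\beta)^j/j!$. So for a suitable $C_0$, the walk moves farther than $C_0\beta$ in one period with averaged probability at most $e^{-\beta}$.

Count sites outside $\Lambda$ as holes. Call $t$ *regular for $i$* if:

1. no obstacle moves within $10R$ of $i$ during the grid interval containing $t$;
2. no layer contains a $*$-connected set of $k$ obstacles within $10R$ of $i$, or of four obstacles within $2C_0\beta$ of $i$;
3. the column of $i$, or the next one to its right, contains no obstacle.

By (F3) and (5), a given $t$ is irregular with probability at most

$$C\left[\Delta R^2+R^2(Cp)^k+\beta^2p^4+p^2\right]\le C/\beta .$$

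Outside an event of probability $C/\beta$, three quarters of all times are therefore regular for $i$.

Fix a regular time, and work within $5R$ of $i$. Call a hole *linked* if a path of holes in its layer joins it to distance $10k$. The outer boundary of an unlinked cluster is a $*$-connected set of at least four obstacles [15]. So every hole within $C_0\beta$ of $i$ is linked.

By planar duality, every site $j$ is surrounded by circuits of holes at distances in $[k,2k]$ and in $[3k,4k]$. These holes are linked, since an unlinked cluster has diameter below $k$. Let $\hat j$ be a nearest linked hole in the layer of $j$. For neighbors $j,j'$, both $\hat j$ and $\hat j'$ reach the second circuit, so they are joined by a path of holes within $4k$ of $j$.

These paths have length at most $Ck^2$, and each bond lies on at most $Ck^2$ of them. Thus $j\mapsto F(\hat j)$ has Dirichlet sum at most $Ck^4$ times that of $F$. The effective resistance between two points of a square of side at most $R$ is at most $Ck$, and condition 3 joins the layers. Consequently

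$$|F(j)-F(j')|^2\le Ck^5\,\mathcal E_t^D(F)\tag{7}$$

for all linked holes $j,j'$ above a square $D\ni i$ of side at most $R$. Here $\mathcal E_t^D$ counts the bonds within $4k$ of $D$, and $F$ vanishes on the nearby rim and is extended by zero outside $\Lambda$. Condition 1 gives $f_t\le18\Delta$ on the nearby rim, so (7) applies to $F=(f_t\wedge a-18\Delta)_+$.

*Step 3: induction.* Statement (5) is trivial when $Y$ contains a pin, and so holds when all grid points are pinned. Otherwise assume it for all sets larger than $S$, and put $S'=S\cup Y$. Removing $|Y|$ pins frees at most $|Y|$ loops, and $Z_{S'}\le Z_S$. By (F1), the left side of (5) is at most

$$2^{|Y|}\nu_{S'}(\sigma Y=Y)\le\prod_{i\in Y}2\,\mathbb E_{S'}g_i .$$

Apply Steps 1 and 2 to $S'$ with $a=p/4$, and fix $i\in Y$. Outside probability $C/\beta$, (6) supplies a regular time with

$$\mathcal E_t(F)\le 8ak/\beta,\qquad\|f_t\|_1\le8k/(\beta h_0).$$

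The square of side $R$ centered at $i$ contains at least $cR^2/k^2$ linked holes. At one of them, $F\le Ck^3/(\beta h_0R^2)=Cp/k$. By (7), $F$ varies over them by at most $(Ck^6a/\beta)^{1/2}=o(p)$. So $f_t<a$ at every hole within $C_0\beta$ of $i$. The Markov property at time $t$ gives $\mathbb E_{S'}g_i\le p/4+C/\beta\le p/2$. ∎

Only an obstacle can be down when all pins are up. Adding pins one at a time therefore gives

$$Z_S\ge(1-p)^{|S|}Z_\emptyset .\tag{8}$$

The next lemma says that, in an isotropic region, opposite spins can share a block or its neighbors only by mixing microscopically.

**Lemma 2.** Let $\Lambda=\mathcal C_2$, $h=h_0$ and $U=\sum_{e\subset\mathcal C_1}u_e$. For any fixed $c_1>0$ and small $\varepsilon$,

$$Z_+[c_1\varepsilon U-\lambda\Phi(\mathcal C)]\le4^{K^2|\Lambda|}Z_+[0].$$

*Proof.* By Jensen's inequality over the grid times, it suffices to bound $\mathbb E_+e^{\beta\lambda\Phi-c_1\beta\varepsilon U}$, where $\mathbb E_+$ refers to the spins at time 0 in $Z_+[0]$.

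Divide each block of $\mathcal C_1$ into $k^2\times1\times L$ *groups* of $G=k^2L$ sites. In each block independently, choose $\ell=\lceil2\beta\lambda\rceil$ distinct groups at random. Let $S$ be the set of their sites at time 0. Among the groups chosen in $B$, let $x_B$ be entirely down, $y_B$ entirely up and $z_B$ mixed. Put

$$\Xi=\frac1\ell\sum_{B\subset\mathcal C}\sum_{B'\sim B}(x_By_{B'}+y_Bx_{B'})-G\sum_Bz_B .$$

Let $\zeta_B$ be the fraction of all groups of $B$ that are mixed. Each mixed group contains an unlike bond, so $\sum_B\zeta_B\le k^2U/w^2$. The average of $x_By_{B'}+y_Bx_{B'}$ over $S$ is at least $\frac12\ell^2[d(B,B')-\zeta_B-\zeta_{B'}]$. Hence the average of $\Xi$ is at least

$$\tfrac12\ell\Phi-(G+5)\ell k^2U/w^2\ge\beta\lambda\Phi-c_1\beta\varepsilon U .$$

By Jensen's inequality again, it suffices to bound $\mathbb E_+e^\Xi$ for fixed $S$.

By (3) and (F1), the down set in $S$ equals $Y$ with probability at most

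$$\nu_S(\sigma Y=Y)\le e^{-\mathbb E_S\kappa},\qquad\kappa=\sum_{i\in Y}(1-g_i)=\sum_{j\notin Y}g_j .$$

In $B$ together with its four neighbors, let $\mu_B$ be the smaller of the numbers of chosen down groups and chosen up groups. Select there $G\mu_B$ disjoint pairs $i\in Y$, $j\in S\setminus Y$. Each point is used for at most five blocks.

Let $\mathcal D_B=\int_0^\beta\mathcal E^D_t(f_t)dt$, where $D$ is the square of side $5w$ centered on $B$. By (6), $\sum_B\mathcal D_B\le C\kappa$. Outside probability $C/\beta$, some time is regular for both $i$ and $j$ and has $\mathcal E_t^D\le4\mathcal D_B/\beta$. In one period, each of the two walks moves farther than $C_0\beta$ or enters a ghost line with averaged probability at most $C/\beta$. So (7) gives

$$|g_i-g_j|\le(Ck^5\mathcal D_B/\beta)^{1/2}+\xi_{ij},\qquad\mathbb E_S\xi_{ij}\le C/\beta .$$

Sum $1\le(1-g_i)+g_j+|g_i-g_j|$ over all pairs, using $\sqrt s\le\frac14+s$ and $G\mu_B\le C\beta k^{-6}$. The result is $\mathbb E_S\kappa\ge cG\sum_B\mu_B$.

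The first term of $\Xi$ is at most $10\sum_B\mu_B$, and $\mu_B\ge\min(x_B,y_B)$. Therefore

$$\mathbb E_+e^\Xi\le\sum_Y\prod_Be^{-cG\min(x_B,y_B)/2-Gz_B}\le\prod_B2\left(1+e^{-cG/2}+2^Ge^{-G}\right)^\ell .$$

Each factor is at most 4, because $\ell\le e^k$ and $G\ge k^2$. ∎

The third lemma transfers such estimates to arbitrary surroundings.

**Lemma 3 (decoupling).** Let $H=H_\Lambda+hN_\Lambda+H_{\rm ext}$. Suppose $H_{\rm ext}$ acts only on the rim and outside $\Lambda$, and consists of terms $c_eb_e$ and diagonal site and bond terms of norm at most $C$. Let $W=\sum_\gamma W_\gamma$ be diagonal. Suppose each $W_\gamma$ involves at most two sites of $\Lambda$, at distance at least $R/2$ from the rim, and that $\sum_{\gamma\ni i}\|W_\gamma\|\le C\varepsilon$ for all $i$. Then

$$\frac{Z(H+W)}{Z(H)}\le\exp\left(C\beta k^2|\partial\Lambda|+Cp\beta K^2|\Lambda|\right)\frac{Z_+[W]}{Z_+[0]},$$

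where $|\partial\Lambda|$ counts the boxes of $\Lambda$ that touch its complement.

*Proof.* We use the standard bound [16, proof of Thm. 6.2.4]

$$\|e^{sH_\Lambda}Oe^{-sH_\Lambda}-O\|\le C|s|\,\|O\|,\qquad|s|\le\Delta,\tag{9}$$

for $O$ supported on one site or bond.

*Step 1: discretization.* Let $\Gamma=e^{-\Delta H_{\rm ext}}$. Golden's inequality [17] gives $Z(H+W)\le Z_\Gamma[W]$. By (9), the product $e^{-sH_\Lambda}e^{-s(H-H_\Lambda)}$ has generator $-H$ up to an error of norm $C\Delta R^2|\Lambda|$. The Dyson series and Hölder's inequality then give $Z_\Gamma[0]\le e^{|\Lambda|}Z(H)$.

*Step 2: insertions.* Call a grid point of $\Lambda$ *deep* if it is at least $R/2$ from the rim. In $Z_\Gamma[0]$ or $Z_+[W]$, insert spin flips of one direction at $j$ deep points, and flips of the opposite direction at $j$ rim points. Each acts just after a factor $e^{-\Delta H_\Lambda}$. We claim that the sum of these traces, over $j\ge0$ and all positions, is at most $e^{E}$ times the original trace, with

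$$E=C\beta k^2|\partial\Lambda|+C|\Lambda| .$$

Use the complex rotation of [18]. Let $\varphi_i=20k\min\{1,2\operatorname{dist}(i,\text{rim})/R\}$ in $\Lambda$, and $\varphi_i=0$ outside. Conjugate every factor by $e^{\pm\sum\varphi_in_i}$. For the proper sign this extracts $e^{-20kj}$ and replaces $H_\Lambda$ by an operator $H_\varphi$. The Hermitian part of $H_\varphi-H_\Lambda$ has norm at most $C\sum_{\langle il\rangle}(\varphi_i-\varphi_l)^2\le Ck^2|\partial\Lambda|$.

By (9), $e^{-\Delta H_\varphi}=e^{-\Delta H_\Lambda/2}\Omega e^{-\Delta H_\Lambda/2}$ with

$$\ln\|\Omega\|\le C\Delta\left(k^2|\partial\Lambda|+\Delta R^2|\Lambda|\right).$$

Moving a flip through $e^{-\Delta H_\Lambda/2}$ leaves it with norm at most 2. The remaining factors are $M$ copies of the symmetrized transfer operator of (2), which is positive semidefinite. Hölder's inequality bounds the ratio of traces by $\|\Omega\|^M(4e^{-20k})^j$. Summing over positions costs at most $(1+2e^{-10k})^{MLR^2|\Lambda|}\le e^{|\Lambda|}$. This proves the claim.

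*Step 3: factorization.* Write

$$e^{-\Delta W_\gamma}=1-t_\gamma+t_\gamma O_\gamma,\qquad t_\gamma=2\Delta\|W_\gamma\|,\qquad0\le O_\gamma\le2,$$

and expand at every grid time. A term is a set $\mathcal S$ of pairs $(\gamma,\text{time})$ with Bernoulli weight $t(\mathcal S)$. Let $S$ be the set of grid points involved, so $|S|\le2|\mathcal S|$. Let $O_{\mathcal S}(A)$ be the product of the selected $O_\gamma$ when the down set is $A\subset S$. Then

$$Z_\Gamma[W]=\sum_{\mathcal S}t(\mathcal S)\sum_{A\subset S}O_{\mathcal S}(A)\sum_{X,Y}\omega(X,Y)\,a_S(A\cup X,A\cup Y).$$

Here $X,Y$ are sets of rim pins. The weight $\omega(X,Y)\ge0$ is the product of matrix elements of $\Gamma$, summed over the outside spins. It vanishes unless $|X|=|Y|$. By (F1),

$$a_S(A\cup X,A\cup Y)\le\nu_S(\sigma A\subset A\cup\text{rim})\cdot Z_S\,\nu_S(\sigma X\subset S\cup Y).\tag{10}$$

The second factor is the sum of $a_S(X,A'\cup(Y\setminus Y'))$ over $A'\subset S$ and $Y'\subset Y$ with $|A'|=|Y'|$. Fix $A',Y'$ and sum against $\omega$. The result is $Z_\Gamma[0]$ with raising flips on $A'$, lowering flips on $Y'$, and up projections on $S\setminus A'$. All matrix elements are nonnegative, so the projections may be dropped. By Step 2 the total is at most $e^EZ_\Gamma[0]$, whatever $S$ and $A$ are.

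The first factor of (10) is $Z_S^{-1}$ times the sum of $a_S(A,(A\setminus A')\cup Y')$ over $A'\subset A$ and rim sets $Y'$ with $|Y'|=|A'|$. By (8), $Z_S^{-1}\le(1-p)^{-2|\mathcal S|}/Z_+[0]$. Fix $A',Y'$, sum over $A$, and then sum over all $\mathcal S$, dropping the restriction $S\supset A'$. The expansion resums, since

$$1-t_\gamma+t_\gamma(1-p)^{-2}O_\gamma\le e^{Cpt_\gamma}e^{-\Delta W_\gamma}.$$

What remains is $Z_+[W]$ with lowering flips on $A'$ and raising flips on $Y'$, times $e^{Cp\beta K^2|\Lambda|}/Z_+[0]$. A second use of Step 2 finishes the proof. ∎

### 4.2 Anisotropic Model

Two bonds $e,e'\in E_z$ are related by a product of boundedly many exchanges in $E_z$. Since $\|\pi_e\psi-\psi\|^2=2\langle\psi,b_e\psi\rangle$, every state satisfies

$$\left|\langle u_e\rangle^{1/2}-\langle u_{e'}\rangle^{1/2}\right|\le C\langle H_z\rangle^{1/2}.\tag{11}$$

Hence $|\langle u_e-u_{e'}\rangle|\le\eta\langle u_{e'}\rangle+C\eta^{-1}\langle H_z\rangle$ for $0<\eta\le1$. Assume now that $\alpha\ge\theta\varepsilon$. Taking $\eta=\theta/6L$ gives the operator inequality

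$$V_z\ge c_1\varepsilon\sum_{e\in E_z}u_e-C_1\varepsilon H_z .\tag{12}$$

**Lemma 4.** Let $\mathcal C$ be any nonempty set of boxes and $\mathcal L=\mathcal C_3\setminus\mathcal C$. Assign a sign to each connected component of the complement of $\mathcal C$. Let $\mathcal N$ count the spins in $\mathcal C_3\setminus\mathcal C_2$ that disagree with the sign of their component. In the Gibbs state of $\mathcal H$,

$$\left\langle e^{\beta\lambda\Phi(\mathcal C)-12\beta\varepsilon\mathcal N}\right\rangle\le e^{C\mathcal R},\qquad\mathcal R=\beta k^2|\mathcal L|+k^4\beta^{3/4}|\mathcal C_3| .$$

*Proof.* We turn the numerator into $Z(\mathcal H)$ in six steps, each costing at most $e^{C\mathcal R}$. Note that $p\beta K^2\le\beta^{3/4}$ and $\beta h_0R^2=k^4\beta^{3/4}$.

1. *Move the observable into the Hamiltonian.* Let $W_*=12\varepsilon\mathcal N-\lambda\Phi(\mathcal C)$. Along a spin history, $W_*$ changes only at jumps across $CK^2w|\mathcal C_3|$ bonds between blocks, and by at most $C\varepsilon$ per jump. We may therefore replace $\beta W_*(0)$ by $\int_0^\beta W_*dt$ if the hopping amplitudes on those bonds are multiplied by $e^{C\beta\varepsilon}$. Removing this perturbation costs $\exp(C\beta^2\varepsilon K^2w|\mathcal C_3|)\le e^{|\mathcal C_3|}$, by (1). We arrive at $Z(\mathcal H+W_*)$.

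2. *Remove the anisotropy from $\mathcal C_3$.* Apply (12) to its columns. Their isotropic couplings are multiplied by $1-C_1\varepsilon$. Of the positive terms, keep only $c_1\varepsilon U$, with $U$ as in Lemma 2.

3. *Remove $W=c_1\varepsilon U-\lambda\Phi(\mathcal C)$.* Add the field $h_0$ on $\Lambda=\mathcal C_2$, apply Lemmas 3 and 2, and drop the field again. The Hamiltonian is now rotation invariant on $\mathcal C_2$.

4. *Make all signs positive.* We use the two-sided rotation of [19]. Put $\vartheta_i=\pi\min\{1,\operatorname{dist}(i,\mathcal C)/R\}$ on the negative components, and $\vartheta_i=0$ elsewhere. Rotate the Hamiltonian with all signs positive about the $x$ axis by $\pm\vartheta_i$. The mean of the two results differs from the Hamiltonian with the given signs by an operator of norm at most $C\sum_{\langle ij\rangle}(\vartheta_i-\vartheta_j)^2\le C|\mathcal L|$. By convexity of $\ln Z$, the change of signs costs $e^{C\beta|\mathcal L|}$.

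5. *Extend the field $12\varepsilon n_i$ to all of $\mathcal C_3$.* Add $h_0$ on $\mathcal C_2$. Apply Lemma 3 with $\Lambda=\mathcal C_3$, $h=12\varepsilon$ and $W=-(h-h_0)\sum_{i\in\mathcal C_2}n_i$. Here $Z_+[W]$ is at most $Z_+[0]$ evaluated at the field $h_0$. At that field each spin is down with probability at most $p$, by Lemma 1. Jensen's inequality gives $Z_+[W]/Z_+[0]\le e^{Cp\beta K^2|\Lambda|}$.

6. *Restore $\mathcal H$.* Since $u_{ij}\le n_i+n_j$, the field is at least $\sum_{z\in\mathcal C_3}V_z-C\varepsilon R|\mathcal L|$. We thus reach $Z(\mathcal H_s)$ at $s=C_1\varepsilon$, where $\mathcal H_s=\mathcal H-s\sum_{z\in\mathcal C_3}H_z$. By convexity,
$$\ln\frac{Z(\mathcal H_s)}{Z(\mathcal H)}\le s\ln\frac{Z(\mathcal H_1)}{Z(\mathcal H)}\le Cs\left(R^2|\mathcal C_3|+\beta R|\mathcal L|\right)\le C\mathcal R .$$
For the middle bound, delete from both Hamiltonians the bonds leaving $\mathcal C_3$ and the anisotropy inside it. The traces over $\mathcal C_3$ then lie between 1 and its Hilbert space dimension. ∎

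**Proof of Theorem (a).** Give each box its majority sign. Apply the triangle inequality for $d$ along rows and columns of blocks, and average. For equal or side-adjacent boxes this gives

$$d(Q,Q')\le C[\Phi(Q)+\Phi(Q')]/K.\tag{13}$$

In particular, the minority fraction in $Q$ is at most $C\Phi(Q)/K$. Call $Q$ *rough* if $\Phi(Q)\ge c_0K$, and *smooth* otherwise. Boxes of opposite sign have $d\ge1/2$. So for small $c_0$, side-adjacent smooth boxes have the same sign.

Take $\mathcal C$ to be the whole film in Lemma 4. Jensen's inequality and translation invariance give

$$\langle\Phi(Q)\rangle/K\le Ck\beta^{-1/4}\le Ck^{-23}.\tag{14}$$

This controls short contours.

For long contours, put $n_0=k^{20}$, and suppose a $*$-connected set of $n\ge n_0$ rough boxes contains a given box. Start with this set as $\mathcal C$, and repeat the following moves as long as possible.

* If $\mathcal L=\mathcal C_3\setminus\mathcal C$ contains a rough box, add it, with at most two connecting boxes.
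* Otherwise, if $\Phi(\mathcal L)>\Phi(\mathcal C)/n_0$, replace $\mathcal C$ by $\mathcal C_3$.

Let $n_1,n_2$ count the moves of each kind. If $n+n_1+n_2$ ever reaches $N/(100R)$, also add, once, a full row and column of boxes through $\mathcal C$.

The perimeter of $\mathcal C$ is always at most $C(n+n_1+n_2)$. Only the second move needs comment. Regard $\mathcal C$ as a connected union of closed squares, and join it with its translate by one box. The number of boundary edges perpendicular to the shift does not increase. By inclusion–exclusion on consecutive columns, the number parallel to it changes by twice the Euler characteristic, so by at most 2. Twelve such shifts produce $\mathcal C_3$.

At every stage,

$$\Phi(\mathcal C)\ge c_0K(n+n_1),\qquad\Phi(\mathcal C)\ge c_0Kn(1+1/n_0)^{n_2}\ge c_0Kn_2 .$$

Hence $|\mathcal L|\le C\Phi(\mathcal C)/K$ throughout. Summing this over the second moves, along which $\Phi$ grows geometrically, gives $|\mathcal C_3|\le Cn_0\Phi(\mathcal C)/K$.

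When the process stops, every box of $\mathcal L$ is smooth. In the plane, the boxes that touch a $*$-connected set and lie in one component of its complement form a connected set [15]. This applies here, because $\mathcal C$ is either small compared with the torus or contains a full row and column. So the boxes of $\mathcal L$ in each component share one sign. Use these signs in Lemma 4.

By (13) and the stopping rule,

$$12\varepsilon\mathcal N\le CK\Phi(\mathcal L)\le Ck^{-9}\Phi(\mathcal C)\le\tfrac12\lambda\Phi(\mathcal C).$$

The exponent in Lemma 4 is therefore at least

$$c\beta\left(k^3|\mathcal L|+k^{-17}|\mathcal C_3|\right)\ge ck\mathcal R .$$

By Markov's inequality, a given final set with given signs occurs with probability at most $\exp(-c\beta k^{-17}|\mathcal C|)$. There are at most $e^{Cv}$ such choices with $|\mathcal C|=v$. Summing over $v\ge n$ shows that the initial set exists with probability at most $e^{-n}$.

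If two smooth boxes have opposite signs, then either a $*$-circuit of rough boxes surrounds one of them, or some $*$-connected rough set has at least $N/(4R)$ boxes. A circuit of length $n$ meets the horizontal ray from the surrounded box within $n$ steps. Any two boxes thus have different signs with probability at most

$$Cn_0k^{-23}+2\sum_{n\ge n_0}ne^{-n}+(N/R)^2e^{-N/4R}\le Ck^{-3}$$

for large $N$.

By (13) and (14), the magnetization per site has mean square at least $1-Ck^{-3}$. It commutes with $\mathcal H$ and has a symmetric distribution, so it exceeds $1-1/k$ with probability at least $1/4$, uniformly in $N$. A field $B>0$ therefore lowers the limiting free energy per site by at least $B(1-1/k)$. ∎

**Proof of (b).** Add a field $B>0$. Apply Bogoliubov's inequality, as in [1], to $\sum_ie^{\mathrm i\mathbf p\cdot i}s_i^x$ and $\sum_ie^{-\mathrm i\mathbf p\cdot i}s_i^y$ with planar momentum $\mathbf p$. The double commutator per site is at most $C(|\mathbf p|^2+\varepsilon+B)$. Summing over $\mathbf p$ gives

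$$m^2\int_{[-\pi,\pi]^2}\frac{d\mathbf p}{|\mathbf p|^2+\varepsilon+B}\le C\beta .$$

Let $B\downarrow0$. ∎

**Proof of (c).** By (b), we may assume $\beta\ge ck$. Add a field $B>0$. Comparing free energies with the all-up state gives $\langle H_z\rangle\le C(\beta^{-1}+\varepsilon)\le C/k$. By (11), all $\langle u_e\rangle$ equal one number $u$ up to $O(k^{-1/2})$.

A global rotation by $\pi/2$ about the $y$ axis cannot lower the energy of a Gibbs state. By symmetry about the $z$ axis, it changes $\langle u_e\rangle$ into $\langle1+b_e-u_e\rangle/2$. Hence

$$\alpha(1-3u)\ge-C\varepsilon k^{-1/2}-CB .$$

For $\alpha\le-\theta\varepsilon$ and $B\le\varepsilon/k$, this gives $u\ge1/3-Ck^{-1/2}$. Averaging $u_{ij}\le n_i+n_j$ over the in-plane bonds gives $m\le2/3+Ck^{-1/2}$. ∎

#### 4.2.1 Anisotropic surfaces on an isotropic interior

For $L\ge3$, $r_2=1$ and $r_1=q$, we have $\varepsilon=|1-q|$ and $\alpha=4(1-q)$. Arbitrarily weak easy-axis anisotropy on the surfaces alone therefore saturates the whole film, and (4) holds. At $q=1$ the magnetization vanishes [1], and just above it $T_*=0$. The EFT critical temperature of [6] passes smoothly through $q=1$ and misses this singularity.

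#### 4.2.2 Anisotropic surfaces on an anisotropic interior

For $L\ge3$ and general $r_2$,

$$\alpha=4(1-qr_2)+(3L-5)(1-r_2).$$

Put $q=1-\delta$ and $r_2=1+s\delta$, so that $\alpha=[4-(3L-1)s]\delta+O(\delta^2)$. The theorem then gives the following.

**Corollary.** Fix $3\le L<L'$ and a real $s$ different from $4/(3L-1)$ and $4/(3L'-1)$. For all sufficiently small $\delta\ne0$,

$$T_*(L)>0=T_*(L')\quad\Longleftrightarrow\quad q<1\ \text{ and }\ \frac4{3L'-1}<s<\frac4{3L-1}.$$

Near the isotropic point, a thin film can thus saturate where a thicker one cannot exactly when $q<1$. In this sense the advantage of thin films survives beyond the EFT value $0.83$ and ends at $q=1$. To first order in $1-q$, the film of thickness $L$ loses saturation at $r_2=1+4(1-q)/(3L-1)$.

## 5 Conclusion

The ordering of a weakly anisotropic spin-1/2 Heisenberg film has been derived directly from its Hamiltonian. The sign of the anisotropy summed across the film decides whether it can saturate. When it can, $T_*$ lies between two negative powers of $\ln(1/\varepsilon)$, and $T_c$ exceeds every positive power of $\varepsilon$ as $\varepsilon\to0$.

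Some questions remain open. The exponent 100 has not been optimized, and the expected value is 1. The upper bound in (4) and the corollary concern $T_*$, so they do not exclude a smaller nonzero magnetization. Ordering below the temperature $\varepsilon^{1/5}$, the borderline $\alpha=o(\varepsilon)$ and strong anisotropy are not treated.
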